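\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Cuts and generic stretching factors]{Cuts in the Cayley tree and
generic stretching factors for free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaimanovich, Kapovich and Schupp proved that the generic stretching factor
$\lambda$ of a free action of $F_k$ on a simplicial tree is computable, is at
least $1$, and satisfies $2k\lambda\in\mathbb Z[\frac1{2k-1}]$. They also
proved that an automorphism either is a relabeling up to conjugation or has
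$\lambda\ge 1+\frac{2k-3}{2k^2-k}$, and that one generic word tells these two
cases apart for all automorphisms at once. We derive all of this from a count
of paths in a two-coloured Cayley tree. The proof does not use Whitehead's
peak reduction, or any factorization of automorphisms. It also extends the
same sharp gap to all free actions on simplicial trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Random words and stretching factors}

Let $F$ be free on $A=\{a_1,\dots,a_k\}$, where $k\ge2$, and let $T$ be its
Cayley tree. Elements of $F$ are identified with reduced words. We write $|w|$
for the length of $w$ and $\|w\|$ for its cyclically reduced length. By a
\emph{free $F$-tree} we mean a simplicial tree $X$, with edges of length $1$,
on which $F$ acts freely and without inversions. It is \emph{minimal} if it
has no proper invariant subtree. The translation length of $w$ in $X$ is
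denoted $\|w\|_X$.

Build an infinite reduced word $\omega$ by choosing each letter uniformly from
those that do not cancel the previous one, and let $\omega_n$ be its prefix of
length $n$. The \emph{generic stretching factor} of $X$, introduced by
Kaimanovich, Kapovich and Schupp~\cite{KKS}, is the almost sure limit
\[
\lambda(X)=\lim_{n\to\infty}\frac{d(p,\omega_np)}{n}.
\]
The choice of $p\in X$ is irrelevant, and the existence of the limit will come
out of our argument. For $\phi\in Aut(F)$ let $T_\phi$ be the tree $T$ with
the action $w\cdot x=\phi(w)x$, and put
$\lambda(\phi)=\lambda(T_\phi)=\lim|\phi(\omega_n)|/n$.

\subsection{Main results}

We give a short common proof of the rationality theorem and the rigidity
theorem of \cite[Section~1.3]{KKS}. Here is the first.

\begin{theor}\label{A}
Let $X$ be a free $F$-tree.
\begin{enumerate}
\item We have $\lambda(X)\ge1$ and $2k\lambda(X)\in\mathbb Z[\frac1{2k-1}]$.
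In particular, $\lambda(X)$ is rational.
\item There is an algorithm that takes a finite connected graph $\Gamma$ and
an isomorphism $F\to\pi_1(\Gamma)$, and returns $\lambda(X)$ for the universal
cover $X$ of $\Gamma$.
\end{enumerate}
\end{theor}

An automorphism is a \emph{relabeling} if it permutes $A^{\pm1}$, and is
\emph{simple} if it is a relabeling followed by a conjugation. An automorphism
$\phi$ is a \emph{rough similarity} of the word metric if
$|\phi(w)|=c|w|+O(1)$ for some $c>0$, and a \emph{rough isometry} if this
holds with $c=1$. Here and below $O(1)$ is bounded independently of $w$. A set
of cyclically reduced words is \emph{exponentially generic} if the proportion
of cyclically reduced words of length $n$ that it omits decays exponentially
in $n$. Put
\[
N=2k(2k-1),\qquad \kappa=1+\frac{2k-3}{2k^2-k}=\frac{N+4k-6}{N}.
\]

\begin{theor}\label{B}
Let $1<d_0<\kappa$, for instance $d_0=1+\frac{2k-3}{4k^2-2k}$. There is an
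exponentially generic set $C$ of cyclically reduced words such that, for every
$\phi\in Aut(F)$, the statements below are equivalent:
\begin{enumerate}
\item $\phi$ is simple;
\item $\lambda(\phi)=1$;
\item $\lambda(\phi)<\kappa$;
\item $\phi$ is a rough isometry;
\item $\phi$ is a rough similarity;
\item $\|\phi(w)\|=\|w\|$ for some $w\in C$;
\item $\|\phi(w)\|=\|w\|$ for all $w\in C$;
\item $\|\phi(w)\|\le d_0\|w\|$ for some $w\in C$;
\item $\|\phi(w)\|\le d_0\|w\|$ for all $w\in C$.
\end{enumerate}
\end{theor}

We deduce Theorem~\ref{B} from an inequality that holds for every cyclically
reduced word $w\ne1$. Let $m(w)$ be the largest integer such that each of the
$N$ reduced words of length two occurs at least $m(w)$ times in $w$, read
cyclically.

\begin{theor}\label{C}
Let $X$ be a minimal free $F$-tree that is not equivariantly isomorphic to
$T$. Then
\[
\lambda(X)\ge\kappa\qquad\text{and}\qquad \|w\|_X\ge\kappa N\,m(w)
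\]
for every cyclically reduced $w\neq1$.
\end{theor}

For general trees the bound in \cite{KKS} is
$\lambda(X)\ge1+\frac1{k(2k-1)}$, which is weaker when $k\ge3$. The constant
$\kappa$ is optimal in every rank (Example~\ref{sharp}).

The idea is as follows. An edge of $X$ colours each $g\in F$ according to the
side on which $gp$ lies. Counting paths in $T$ whose ends have different
colours expresses $d(p,wp)$, up to bounded error, as a finite sum of subword
counts. This gives rationality. The gap comes from the subwords of length two
in this sum. There are many of them because a finite tree that is not a point
has two leaves.

\subsection{Earlier proofs and related ideas}

In \cite{KKS}, Theorem~\ref{A} is obtained from bounded cancellation and from
Kapovich's formula \cite{Ka05} for subword counts under a product of Nielsen
automorphisms. The idea of writing lengths as sums of subword counts comes
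from those papers; see \cite{Ka06} for a treatment by geodesic currents. The
original proof of Theorem~\ref{B} combines Whitehead's peak reduction theorem,
the formula for the change of length under a Whitehead automorphism, and the
strict minimality of generic words proved by Kapovich, Schupp and
Shpilrain~\cite{KSS}. Peak reduction is also the tool in later work on generic
minimality \cite{Ka07,GL}. Compactness arguments with currents show that the
values of $\lambda(\phi)$ form a discrete set~\cite{Fr} and give lower bounds
for stretching that are uniform in $\phi$ \cite{KL,Ka26}, but they do not
identify $\kappa$. We know of no earlier proof of Theorem~\ref{B} that avoids
peak reduction.

Our two combinatorial devices both have precedents. Dicks \cite{D14,D17},
building on Stong~\cite{St}, proved Whitehead's cut-vertex lemma by colouring
a Cayley tree according to the sides of an edge in a second tree. Cashen and
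Macura \cite{CaM} studied cut sets of line patterns by pruning a finite
subtree and examining its leaves, and Lemma~\ref{leaves} should be regarded as
a version of their argument for a complete Whitehead graph. What we add is the
observation that this count, summed over the edges of $X/F$, proves
Theorems~\ref{A}, \ref{B} and~\ref{C} directly.

No result of the papers above is used in the proofs. We need only the
exponential law of large numbers for finite Markov chains, stated in
Section~\ref{freq}, and the basic facts about axes listed in
Convention~\ref{trees}.

\section{Frequencies and genericity}\label{freq}

\begin{conv}
For reduced words $w$ and $u\ne1$, let $n_w(u)$ count the occurrences of $u$
in $w$. If $w\ne1$ is cyclically reduced, let
$n_{(w)}(u)=\lim_{t\to\infty}n_{w^t}(u)/t$. This counts the occurrences of $u$
in $w$ read cyclically, so $n_{(w)}(u)\ge n_w(u)$ and
$m(w)=\min_{|u|=2}n_{(w)}(u)$. Put
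\[
\mu(u)=\frac1{2k(2k-1)^{|u|-1}},
\]
so that $\mu(u)=1/N$ when $|u|=2$.
\end{conv}

Fix an irreducible finite Markov chain, one of its states, and $\epsilon>0$.
The probability that the fraction of the first $n$ steps spent in this state
differs from its stationary probability by more than $\epsilon$ decays
exponentially in $n$ \cite[Section~3.1]{DZ}. As in \cite{KKS,KSS}, we apply
this to subwords.

\begin{lem}\label{lln}
\begin{enumerate}
\item For every $u\ne1$ we have $n_{\omega_n}(u)/n\to\mu(u)$ almost surely.
\item For every $\theta<1$ the set $C_\theta$ of cyclically reduced words
$w\ne1$ with $N\,m(w)>\theta|w|$ is exponentially generic.
\end{enumerate}
\end{lem}

\begin{proof}
The successive subwords of $\omega$ of length $|u|$ form a Markov chain. It is
irreducible, since for any reduced $v,v'$ some letter $x$ makes $vxv'$
reduced. Each state has $2k-1$ equally likely successors and $2k-1$
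predecessors, so the stationary distribution is uniform. Hence the probability
that $|n_{\omega_n}(u)/n-\mu(u)|>\epsilon$ decays exponentially, and (1)
follows from the Borel--Cantelli lemma.

The word $\omega_n$ is uniformly distributed among reduced words of length
$n$. At least half of these are cyclically reduced, since at most one choice
of the last letter is excluded. So the same estimate, applied to the $N$ words
$u$ of length two, gives~(2).
\end{proof}

\section{Cuts in the Cayley tree}

\begin{defn}[Cuts]
A \emph{cut} is a colouring $\chi$ of the vertices of $T$ in red and blue such
that both colours occur infinitely often and only finitely many edges are
\emph{mixed}, that is, have ends of different colours. It is \emph{elementary}
if, after recolouring finitely many vertices, its colour classes are the two
sides of one edge of $T$. For $w\in F$ put
\[
D_\chi(w)=\#\{g\in F:\chi(g)\ne\chi(gw)\}.
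\]
\end{defn}

\begin{defn}[Carriers and crossings]
Let $K$ be a finite nonempty subtree of $T$. Deleting the vertices of $K$
leaves finitely many infinite components, the \emph{branches} of $K$. Each
branch has exactly one vertex adjacent to $K$, its \emph{root}.

We call $K$ a \emph{carrier} of $\chi$ if in each branch all but finitely many
vertices have the same colour, which we call the colour of the branch. A
\emph{crossing} of a carrier is an oriented geodesic from the root of a branch
to the root of a branch of the other colour. Its \emph{label} is the reduced
word read along it. A crossing is \emph{short} if it has length two, that is,
if the two branches are attached to the same vertex of $K$.
\end{defn}

Every finite subtree that contains the mixed edges is a carrier. Every carrier
has branches of both colours, because both colour classes are infinite.

\begin{lem}\label{count}
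Let $K$ be a carrier of a cut $\chi$, and let $u_1,\dots,u_s$ be the labels of
its crossings, with repetitions. Then
\[
D_\chi(w)=\sum_{j=1}^s n_w(u_j)+O(1).
\]
\end{lem}

\begin{proof}
A crossing with label $u$ is an oriented subpath of $[g,gw]$ for exactly
$n_w(u)$ elements $g$. An oriented geodesic contains at most one crossing,
since its intersection with $K$ is connected. Thus $\sum_j n_w(u_j)$ is the
number of $g$ for which $[g,gw]$ contains a crossing.

Let $E$ be the finite set of vertices that lie in $K$ or differ in colour from
their branch. If $g,gw\notin E$, then $[g,gw]$ contains a crossing exactly
when $\chi(g)\ne\chi(gw)$. This covers all but at most $2\,\#E$ elements $g$.
\end{proof}

\begin{lem}\label{leaves}
Let $K$ be a carrier of a cut $\chi$ with as few vertices as possible. Then
$K$ has at least $2(2k-1)$ short crossings. If $\chi$ is not elementary, it
has at least $4(2k-2)$.
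\end{lem}

\begin{proof}
Note that $4(2k-2)>2(2k-1)$, since $k\ge2$.

Suppose that $K$ is a single vertex, with $j$ red and $2k-j$ blue branches,
where $1\le j\le 2k-1$. There are $2j(2k-j)$ short crossings. If $j=1$ or
$j=2k-1$, this number is $2(2k-1)$ and $\chi$ is elementary. Otherwise it is
at least $4(2k-2)$.

Suppose now that $K$ is not a single vertex, and let $v$ be a leaf of $K$. If
the $2k-1$ branches attached to $v$ all had the same colour, then removing $v$
from $K$ would merge them, together with $v$, into one branch of that colour.
This would give a smaller carrier. So the number $j$ of red branches at $v$
satisfies $1\le j\le2k-2$, and $v$ is the midpoint of
$2j(2k-1-j)\ge2(2k-2)$ short crossings. Since $K$ has at least two leaves, it
has at least $4(2k-2)$ short crossings.
\end{proof}

\section{Actions on trees and rationality}

\begin{conv}\label{trees}
We use the following standard facts about a free $F$-tree $X$; see
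\cite{Se,CuM}. Each $w\ne1$ translates a line, its \emph{axis}, by
$\|w\|_X=\lim_t d(p,w^tp)/t>0$. If $g$ and $h$ have disjoint axes, then
$\|gh\|_X>\|g\|_X+\|h\|_X$. The union of all axes is the unique minimal
invariant subtree, and its quotient by $F$ is a finite graph with fundamental
group $F$.

Passing to this subtree does not change $\lambda(X)$, so from now on $X$ is
minimal. Fix a vertex $p$ and representatives $e_1,\dots,e_r$ of the orbits of
unoriented edges. Since $\pi_1(X/F)$ has rank $k$, we have $r\ge k$.
\end{conv}

Call one side of $e_i$ red and the other blue, and let $\chi_i(g)$ be the
colour of the side containing $gp$. Then $\chi_i(g)\ne\chi_i(gw)$ if and only
if $g^{-1}e_i$ lies in $[p,wp]$. Every edge of $X$ equals $g^{-1}e_i$ for
exactly one pair $(g,i)$, so
\[
d(p,wp)=\sum_{i=1}^r D_{\chi_i}(w). \tag{$*$}
\]
Each $\chi_i$ is a cut. Indeed, summing $(*)$ over $w\in A$ shows that the
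numbers of mixed edges of $\chi_1,\dots,\chi_r$ add up to
$\sum_{a\in A}d(p,ap)<\infty$. Moreover, $e_i$ lies on the axis of some $h$,
and then $h^t$ and $h^{-t}$ have different colours for all large $t$.

\begin{prop}\label{formula}
Choose any carrier for each $\chi_i$, and let $u_1,\dots,u_s$ be the labels of
all crossings of these $r$ carriers, with repetitions. Then
\[
\lambda(X)=\sum_{j=1}^s\mu(u_j)\qquad\text{and}\qquad
\|w\|_X=\sum_{j=1}^s n_{(w)}(u_j)
\]
for every cyclically reduced $w\ne1$. In particular, if $S$ of the crossings
are short, then $\lambda(X)\ge S/N$ and $\|w\|_X\ge S\,m(w)$.
\end{prop}

\begin{proof}
By $(*)$ and Lemma~\ref{count} we have $d(p,wp)=\sum_j n_w(u_j)+O(1)$ for all
$w\in F$. For the first formula, apply this to $\omega_n$, divide by $n$ and
use Lemma~\ref{lln}(1). For the second, apply it to $w^t$, divide by $t$ and
let $t\to\infty$. The inequalities follow by keeping only the terms with
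$|u_j|=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) Each $2k\mu(u_j)$ is a power of $\frac1{2k-1}$, so
$2k\lambda(X)\in\mathbb Z[\frac1{2k-1}]$. With the carriers of
Lemma~\ref{leaves} we have $S\ge2r(2k-1)\ge N$, so $\lambda(X)\ge1$.

(2) Repeatedly delete vertices of degree one from $\Gamma$, moving the base
vertex when necessary. The universal cover is then minimal. Its vertices are
the reduced paths from the base vertex, so each colour $\chi_i(g)$ can be
computed. Inspect larger and larger balls about $1$ in $T$ until the numbers
of mixed edges found for $\chi_1,\dots,\chi_r$ add up to
$\sum_{a\in A}d(p,ap)$. The last ball is a carrier of every $\chi_i$. List its
crossings for each $i$ and return $\sum_j\mu(u_j)$.
\end{proof}

\section{Rigidity of actions and of automorphisms}

\begin{proof}[Proof of Theorem~\ref{C}]
Use the carriers of Lemma~\ref{leaves}. By Proposition~\ref{formula} it is
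enough to show that $S\ge\kappa N=N+4k-6$. If $r>k$, then
\[
S\ge(k+1)\cdot2(2k-1)=N+4k-2.
\]
If some $\chi_i$ is not elementary, then
\[
S\ge(k-1)\cdot2(2k-1)+4(2k-2)=N+4k-6.
\]

In the remaining case $r=k$ and each $\chi_i$ agrees, outside a finite set,
with the two sides of an edge of $T$, labelled $x_i\in A$, say. We show that
$X$ is then equivariantly isomorphic to $T$, contrary to the hypothesis. By
$(*)$,
\[
d(p,wp)=\sum_{i=1}^k\bigl(n_w(x_i)+n_w(x_i^{-1})\bigr)+O(1).
\]
Every $a\in A$ occurs among $x_1,\dots,x_k$, because $d(p,a^tp)$ is unbounded.
Hence each occurs exactly once, and $d(p,wp)=|w|+O(1)$. It follows that
$\|a_i\|_X=1$ and $\|a_ia_j\|_X=2$, so the axes of $a_1,\dots,a_k$ meet
pairwise. Finitely many pairwise intersecting subtrees of a tree have a common
vertex; let $q$ be one. Then $d(q,aq)=1$ for all $a\in A$, so $g\mapsto gq$
extends to an equivariant simplicial map $T\to X$. This map is injective
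because the action is free, and surjective because $X$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $C=C_\theta$ with $\theta=d_0/\kappa$. By Lemma~\ref{lln}(2) this set is
exponentially generic, and in particular nonempty.

If $\phi$ is simple, then $|\phi(w)|=|w|+O(1)$ and $\|\phi(w)\|=\|w\|$ for all
$w$. So (2)--(9) hold.

Suppose that $\phi$ is not simple. Then there is no equivariant isomorphism
$T\to T_\phi$. Indeed, if one sent $1$ to $g$, then $\phi(a)g$ would be
adjacent to $g$ for every $a\in A^{\pm1}$, and $w\mapsto g^{-1}\phi(w)g$ would
be a relabeling. Theorem~\ref{C}, applied to the minimal tree $T_\phi$, now
gives
\[
\lambda(\phi)\ge\kappa\qquad\text{and}\qquad
\|\phi(w)\|\ge\kappa N\,m(w)>d_0\|w\|\quad\text{for all }w\in C.
\]
So (2), (3) and (6)--(9) fail. Finally, suppose that $|\phi(w)|=c|w|+O(1)$.
Then $c=\lambda(\phi)>1$. Replacing $w$ by $\phi^{-1}(w)$ gives
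$\lambda(\phi^{-1})=1/c<1$, which contradicts Theorem~\ref{A}. So (4) and (5)
fail too.
\end{proof}

\begin{exmp}[Sharpness]\label{sharp}
Let $\phi$ send $a_1$ to $a_1a_2$ and fix the other generators. When $\phi$ is
applied to a reduced word, one pair of letters cancels for each occurrence of
$a_1a_2^{-1}$ or $a_2a_1^{-1}$, and nothing else cancels. Thus
\[
|\phi(w)|=|w|+n_w(a_1)+n_w(a_1^{-1})-2n_w(a_1a_2^{-1})-2n_w(a_2a_1^{-1}),
\]
and $\lambda(\phi)=1+\frac1k-\frac4N=\kappa$. For $k=2$ this is the value
$7/6$ recorded in \cite{KKS}.
\end{exmp}

\section{Further problems}

The lower bounds above discard every crossing that is not short, and the
algorithm searches whole balls of $T$. This suggests two questions.

\begin{prob}
By \cite{Fr} there is a least value of $\lambda(\phi)$ greater than $\kappa$.
Can it be found, for every $k$, by counting the longer crossings as well?
\end{prob}

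\begin{prob}
For fixed $k$, can the sum for $\lambda(\phi)$ in Proposition~\ref{formula} be
evaluated in time polynomial in $\sum_{a\in A}|\phi(a)|$?
\end{prob}

\end{document}
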